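\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{latexsym}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{as}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\PP}{{\bf P}}
\newcommand{\EE}{{\bf E}}
\newcommand{\X}{{\cal X}}

\begin{document}

\begin{center}
{\Large \bf A short proof of the formula for the largest subcritical
component in rank 1 random graphs.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Turova proved that the size of the largest component of a subcritical rank 1
inhomogeneous random graph is asymptotic to $\log n/\log r$, where $r$ is the
radius of convergence of the generating function of the total progeny of a
branching process. We give a short, self-contained proof. The upper bound is an
induction on the number of vertices. For the lower bound we chain together
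explorations of one fixed length and wait for a long run of successes.
\end{abstract}

\section{Introduction.}

\subsection{Inhomogeneous random graphs.}

We work with the rank 1 case of the model of Bollob\'as, Janson and Riordan
\cite{BJR}. Let $\mu$ be a probability on a finite or countable set $S$, let
$\psi$ be a positive function on $S$, and put $\kappa(x,y)=c\psi(x)\psi(y)$ with
$c>0$. The graph $G=G^{\cal V}(n,\kappa)$ has vertex set $[n]=\{1,\dots,n\}$.
Its vertices carry types $x_1,\dots,x_n\in S$, which may be random and may
depend on $n$. Given the types, the edges are present independently with
probabilities
\[
p_{ij}=\min\{c\,w_iw_j/n,\,1\},\qquad w_i:=\psi(x_i).
\]
We write $n_x$ for the number of vertices of type $x$, and $C_1(G)$ for the
number of vertices in a largest component.

Components of random graphs have been studied through branching processes since
the work of Karp \cite{K}. The relevant process here, $B_\kappa(x)$, starts from
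one particle of type $x$. A particle of type $u$ has independent
$Po(\kappa(u,y)\mu(y))$ numbers of children of the types $y\in S$. By \cite{BJR},
the phase transition occurs at
\[
c^{cr}=\Big(\sum_S\psi^2(x)\mu(x)\Big)^{-1},
\]
and above it $C_1(G)/n$ converges to the survival probability of the process,
averaged over the initial type.

Below the transition, Erd\H os and R\'enyi \cite{ER} showed for the homogeneous
graph that
\begin{equation}\label{er}
\frac{C_1(G_{n,c/n})}{\log n}\stackrel{P}{\rightarrow}\frac1{c-1-\log c},
\qquad 0<c<1.
\end{equation}
For bounded subcritical kernels the bound $O(\log n)$ was obtained in \cite{BJR},
while power law degrees lead to components of polynomial size \cite{J}. The exact
constant in the rank 1 case is due to Turova \cite{T1}, who later extended it to
a class of kernels of higher rank \cite{T2}. Our purpose is to give a simpler
proof of the main theorem of \cite{T1}.

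\subsection{Main results.}

\begin{as}\label{Ass}
There is $a>0$ such that
\begin{equation}\label{exp}
\sum_S e^{a\psi(x)}\mu(x)<\infty,
\end{equation}
and for all $\varepsilon>0$ and $q>0$, as $n\to\infty$,
\begin{equation}\label{types}
\PP\Big\{\Big|\frac{n_x}{n}-\mu(x)\Big|\le\varepsilon e^{q\psi(x)}\mu(x)
\ \mbox{ for all } x\in S\Big\}\rightarrow1 .
\end{equation}
\end{as}

The hypotheses of \cite{T1} imply this assumption. There (\ref{types}) is
required, and $\psi$ is either bounded, or satisfies (\ref{exp}) and is
comparable to a monotone function. We shall not need the monotonicity.

Let $\X(x)\in\{1,2,\dots,\infty\}$ be the total number of particles in
$B_\kappa(x)$, the initial one included. For $z\ge1$ put
\[
h_z(x)=\EE z^{\X(x)},\qquad H_z=\sum_S\psi(x)h_z(x)\mu(x),
\]
where $z^\infty=\infty$ for $z>1$ and $1^\infty=1$. Define
\[
r(c)=\sup\{z\ge1:\ H_z<\infty\}.
\]

\begin{theo}[Turova {\cite[Theorem 1.1]{T1}}]\label{T1}
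Under Assumption \ref{Ass}, for every $c>0$,
\begin{equation}\label{lp}
\frac{C_1\big(G^{\cal V}(n,\kappa)\big)}{\log n}\stackrel{P}{\rightarrow}
\frac1{\log r(c)}
\end{equation}
as $n\to\infty$, where $1/0=\infty$. Moreover,
\begin{equation}\label{r1}
r(c)>1\ \mbox{ if } c<c^{cr},\qquad r(c)=1\ \mbox{ if } c\ge c^{cr}.
\end{equation}
\end{theo}

We shall read off (\ref{r1}) from a formula for $r(c)$. Let
\[
M(t)=\sum_S\psi(x)e^{t\psi(x)}\mu(x),\qquad m=M(0).
\]

\begin{theo}\label{T2}
If (\ref{exp}) holds, then
\begin{equation}\label{sup}
r(c)=\sup_{t\ge0}\ \frac{m+t/c}{M(t)},
\end{equation}
where the ratio is $0$ when $M(t)=\infty$.
\end{theo}

This is a variational form of the tangency formula in \cite[Theorem 1.2]{T1}. If
the supremum is attained at some $t>0$ interior to $\{M<\infty\}$, then
$M(t)=(cm+t)M'(t)$ and $r(c)=1/(cM'(t))$. These are the equations of \cite{T1},
with $t=cm(y-1)$.

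The proof of (\ref{lp}) in \cite{T1} compares explorations of growing length with
two families of perturbed branching processes, one exponentially tilted and one
truncated. It needs a preliminary bound $C_1\le n^{1/2}$, quantitative
comparisons of binomial and Poisson laws, continuity of $r(c)$ under both
perturbations, and a lower bound on the tail of the progeny at the scale
$\log n$. The tilted processes are used in \cite{T2} as well.

None of these steps appears below. The upper bound is proved directly in the
graph. For the lower bound, divergence of the generating function at a point of
$(r(c),z)$ provides \emph{one} integer $k$ for which an exploration of $k$ steps
ends at a vertex of its starting type with probability above $z^{-k}$. A new
exploration can begin at that vertex, so a run of $\ell$ successes connects
$k\ell$ vertices. Among $n^{1-o(1)}$ attempts there is a run with
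$k\ell\approx\log n/\log z$. Since $k$ does not grow with $n$, the only
approximation required is an elementary Poisson limit. The same argument covers
$c\ge c^{cr}$.

Several ingredients are borrowed. The identities in Lemma \ref{L1} are standard
and appear in \cite{T1,T2}. Lemma \ref{L2} is the usual exponential moment bound
for an exploration, written as an induction. Lemma \ref{L3} is a form of the
local branching approximation of \cite{BJR}, with the size-biased description of
the offspring used in \cite{NR}. Repeated exploration of the unused vertices
occurs already in \cite{T1}. Gluing small clusters into large ones is the idea
behind supermultiplicativity in percolation (Kunz and Souillard \cite{KS}; see
\cite[Chapter 6]{G}), and the final count is the easy half of the law of the
longest run of heads \cite{ER2}. Our contribution is to combine these so that
only the unperturbed process, run for a fixed number of steps, enters the lower
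bound. We do not treat the variant for the total activity of a component
\cite[Theorem 1.3]{T1}.

\subsection{Examples.}

If $\psi\equiv1$ and $c<1$, the ratio in (\ref{sup}) is $(1+t/c)e^{-t}$. It is
largest at $t=1-c$, so $r(c)=e^{c-1}/c$ and (\ref{lp}) becomes (\ref{er}).

A tangency point need not exist. Take $S=\{1,2,\dots\}$, $\psi(x)=x$ and $\mu(x)$
proportional to $x^{-10}e^{-x/2}$. Then $M(t)$ is finite exactly for $t\le1/2$,
and there $M'(t)/M(t)\le\zeta(8)/\zeta(9)<1.01$. If $cm\le0.4$, the logarithmic
derivative $1/(cm+t)-M'(t)/M(t)$ of the ratio is positive on $[0,1/2]$, so the
supremum is attained at the endpoint $t=1/2$. The proofs below need no separate
treatment of such cases.

\section{Proofs.}

\subsection{The generating function of the total progeny.}

Put $\mu^*(y)=\psi(y)\mu(y)/m$. In $B_\kappa$, a particle of type $x$ has
$Po(cm\psi(x))$ children, and their types are independent with law $\mu^*$.
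Conditioning on the first generation therefore gives
\begin{equation}\label{h}
h_z(x)=z\exp\{c\psi(x)(H_z-m)\},
\end{equation}
an identity which remains valid when $H_z=\infty$.

\begin{lem}\label{L1}
Let $z\ge1$.

\noindent
(I) If $H_z<\infty$, then $c(zM(s)-m)=s$ for $s=c(H_z-m)\ge0$.

\noindent
(II) If $c(zM(t)-m)\le t$ for some $t\ge0$, then $H_z<\infty$.
\end{lem}

\noindent{\bf Proof.}
Multiplying (\ref{h}) by $\psi(x)\mu(x)$ and summing, we get $H_z=zM(s)$, which
is (I).

For (II), define $h_{z,d}(x)$ like $h_z(x)$, but counting only the generations
$0,\dots,d$. Then $h_{z,0}=z\le ze^{t\psi}$. If $h_{z,d}\le ze^{t\psi}$, then
conditioning on the first generation gives
\[
h_{z,d+1}(x)\le z\exp\{c\psi(x)(zM(t)-m)\}\le ze^{t\psi(x)}.
\]
By induction and monotone convergence $h_z\le ze^{t\psi}$, and so
$H_z\le zM(t)<\infty$. \hfill$\Box$

\subsection{Proof of Theorem \ref{T2} and of (\ref{r1}).}

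By Lemma \ref{L1}, $H_z$ is finite if and only if $z\le(m+t/c)/M(t)$ for some
$t\ge0$. The ratio equals $1$ at $t=0$, so (\ref{sup}) follows.

Since $e^u\ge1+u$, we have $M(t)\ge m+t/c^{cr}$. Hence
$r(c)\le\max\{1,c^{cr}/c\}$. In particular $r(c)$ is finite, and it equals $1$
when $c\ge c^{cr}$. By (\ref{exp}), $M$ is differentiable at $0$ with
$M'(0)=1/c^{cr}$. If $c<c^{cr}$, the ratio thus has the positive derivative
$(1/c-1/c^{cr})/m$ at $0$, and $r(c)>1$. \hfill$\Box$

\subsection{Proof of Theorem \ref{T1}.}

It remains to prove (\ref{lp}). By (\ref{types}), if $\varepsilon_n\to0$ slowly
enough, then with probability tending to one
\begin{equation}\label{det}
|n_x/n-\mu(x)|\le\varepsilon_ne^{\varepsilon_n\psi(x)}\mu(x)
\quad\mbox{for all }x\in S.
\end{equation}
We condition on the types. It suffices to treat an arbitrary deterministic
choice of them satisfying (\ref{det}) for all large $n$. Then $n_x/n\to\mu(x)$
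for each $x$, and
\begin{equation}\label{M}
\frac1n\sum_{j=1}^nw_je^{tw_j}\rightarrow M(t)
\qquad\mbox{if } 0\le t<s \mbox{ and } M(s)<\infty,
\end{equation}
because the two sides differ by at most $\varepsilon_nM(t+\varepsilon_n)$. Since
$M(a/2)<\infty$, we may take $t=0$ and $t=a/4$, which gives
\begin{equation}\label{w}
\frac1n\sum_{j=1}^nw_j\rightarrow m,\qquad \max_jw_j=O(\log n).
\end{equation}
In particular $p_{ij}=cw_iw_j/n$ for large $n$.

\subsubsection{The upper bound.}

For $A\subseteq U\subseteq[n]$, let $C_U(A)$ be the union of the components of
the induced graph $G[U]$ which meet $A$.

\begin{lem}\label{L2}
Suppose that $z\ge1$ and $t\ge0$ satisfy
\begin{equation}\label{super}
\frac cn\sum_{j=1}^nw_j\big(ze^{tw_j}-1\big)\le t .
\end{equation}
Then $\EE z^{|C_U(A)|}\le\prod_{j\in A}ze^{tw_j}$ for all
$A\subseteq U\subseteq[n]$.
\end{lem}

\noindent{\bf Proof.}
Write $g_j=ze^{tw_j}\ge1$ and use induction on $|U|$. The case $A=\emptyset$ is
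trivial. Otherwise pick $i\in A$, and let $D$ be the set of neighbours of $i$ in
$U\setminus A$. Then
\[
|C_U(A)|=1+\big|C_{U\setminus\{i\}}\big((A\setminus\{i\})\cup D\big)\big|,
\]
and $D$ is independent of $G[U\setminus\{i\}]$. The induction hypothesis, applied
given $D$, yields
\[
\EE z^{|C_U(A)|}\le\Big(z\,\EE\prod_{j\in D}g_j\Big)
\prod_{j\in A\setminus\{i\}}g_j .
\]
By (\ref{super}), the first factor is
\[
z\prod_{j\in U\setminus A}\big(1+p_{ij}(g_j-1)\big)
\le z\exp\Big\{\frac{cw_i}n\sum_{j=1}^nw_j(g_j-1)\Big\}\le g_i .
\]
\hfill$\Box$

\medskip

Let $c<c^{cr}$ and $b>1/\log r(c)$. Choose $1<z<z'<r(c)$ with $b\log z>1$. Lemma
\ref{L1}(I) provides $s$ with $c(z'M(s)-m)=s$. Thus $M(s)<\infty$, and we can fix
$t$ such that
\[
0<c(zM(s)-m)<t<s .
\]
By (\ref{M}), the left side of (\ref{super}) tends to $c(zM(t)-m)<t$, so
(\ref{super}) holds for large $n$. Apply Lemma \ref{L2} with $U=[n]$ and
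$A=\{i\}$. Markov's inequality and the union bound give
\begin{equation}\label{ub}
\PP\{C_1(G)\ge b\log n\}\le z^{-b\log n}\sum_{i=1}^nze^{tw_i}
=O\big(n^{1-b\log z}\big)\rightarrow0 ,
\end{equation}
where we used $e^{tw}\le e^t+we^{tw}$ and (\ref{M}).

\subsubsection{The lower bound.}

Now $c>0$ is arbitrary. Fix a type $o$ with $\mu(o)>0$ and an integer $k\ge1$.
Given $U\subseteq[n]$ and a vertex $v\in U$ of type $o$, a \emph{trial} is the
following breadth-first search, which builds a list $v_1,v_2,\dots$ beginning
with $v_1=v$. At step $i=1,\dots,k$, stop if the list has fewer than $i$ entries.
Otherwise delete $v_i$ from $U$, inspect the pairs joining $v_i$ to the unlisted
vertices of $U$, and append the neighbours so found in uniformly random order.

The trial \emph{succeeds} if $v_{k+1}$ exists and has type $o$. In that case
$v_1,\dots,v_{k+1}$ lie in one component of $G$, and $v_{k+1}$ is still in $U$.
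Whatever the outcome, at most $k$ vertices are deleted, and every inspected pair
contains a deleted vertex.

\begin{lem}\label{L3}
For fixed $k$, a trial succeeds with probability at least $\beta_k-o(1)$, where
\[
\beta_k=\mu^*(o)\,\PP\{\X(o)>k\},
\]
uniformly over all $U$ with $|U|\ge n-n/\log n$ and all $v\in U$ of type $o$.
\end{lem}

\noindent{\bf Proof.}
First run the same search in $B_\kappa(o)$, with children in place of neighbours.
The list reaches length $k+1$ exactly when $\X(o)>k$. This event depends only on
the numbers of children of the first $k$ particles, so the type of the $(k+1)$st
particle can be drawn afterwards, with law $\mu^*$. Hence this search succeeds
with probability $\beta_k$. In it, a particle of type $x$ appends the sequence of
types $(y_1,\dots,y_d)$ with probability
\begin{equation}\label{step}
\frac{e^{-cm\psi(x)}}{d!}\prod_{l=1}^dc\psi(x)\psi(y_l)\mu(y_l).
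\end{equation}

Call the sequences of types appended in the successive steps the \emph{record} of
a search. Fix a successful record. Suppose that the trial in $G$ has followed it
so far, that the current vertex has type $x$, and that the record prescribes
$(y_1,\dots,y_d)$ next. All but $o(n)$ vertices are in $U$ and unlisted. So there
are $(\prod_l\mu(y_l)+o(1))n^d$ sequences of distinct such vertices with types
$y_1,\dots,y_d$. The pairs to be inspected have not been inspected before, so
each of these sequences is the one appended with probability at least
\[
\frac1{d!}\ \prod_{l=1}^d\frac{c\psi(x)\psi(y_l)}n\
\prod_{j=1}^n\Big(1-\frac{c\psi(x)w_j}n\Big).
\]
By (\ref{w}) the last product tends to $e^{-cm\psi(x)}$. Thus the step follows
the record with conditional probability at least (\ref{step}) minus $o(1)$,
uniformly in $U$, $v$ and the vertices listed so far.

Multiplying over the $k$ steps, we see that the probability of the record in $G$
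is at least its probability in $B_\kappa(o)$ minus $o(1)$. Now sum over the
countably many successful records and use Fatou's lemma. \hfill$\Box$

\medskip

Let $0<b<1/\log r(c)$, and choose $r(c)<z'<z$ with $b\log z<1$. Then
$H_{z'}=\infty$, so by (\ref{h})
\[
1+(z'-1)\sum_{k\ge0}(z')^k\,\PP\{\X(o)>k\}=h_{z'}(o)=\infty .
\]
The series would converge if $\beta_k\le z^{-k}$ for all $k\ge1$. We may
therefore fix $k\ge1$ with $\beta_k>z^{-k}$. Put
\[
\ell=\Big\lceil\frac{b\log n}k\Big\rceil,\qquad
N=\Big\lfloor\frac n{\log^3n}\Big\rfloor .
\]

Starting from $U=[n]$, we perform $N$ rounds of at most $\ell$ trials each, and
never restore a deleted vertex. The first trial of a round starts at the smallest
vertex of type $o$ left in $U$. After a success, the next trial starts at the
vertex $v_{k+1}$ just reached, with a new list. A round ends at its first failure
or after $\ell$ successes. Vertices which were listed but not deleted simply stay
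in $U$.

For large $n$, at most $Nk\ell\le n/\log n$ vertices are ever deleted, so
vertices of type $o$ do not run out. When a trial begins, no pair inside $U$ has
been inspected. Given the past, the edges of $G[U]$ are therefore still
independent with probabilities $p_{ij}$. By Lemma \ref{L3}, for large $n$ every
trial succeeds with conditional probability at least $z^{-k}$. Hence every round
consists of $\ell$ successes with conditional probability at least
\[
z^{-k\ell}\ge z^{-k}n^{-b\log z}.
\]
The $k\ell\ge b\log n$ vertices deleted in such a round lie in one component.
Consequently
\begin{equation}\label{lb}
\PP\{C_1(G)<b\log n\}\le\big(1-z^{-k\ell}\big)^N
\le\exp\big\{-z^{-k}Nn^{-b\log z}\big\}\rightarrow0,
\end{equation}
since $b\log z<1$.

If $c<c^{cr}$, then (\ref{ub}) and (\ref{lb}) give (\ref{lp}). If $c\ge c^{cr}$,
then $r(c)=1$ and (\ref{lb}) holds for every $b>0$, which is (\ref{lp}) in that
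case. Theorem \ref{T1} is proved. \hfill$\Box$

\end{document}
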